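\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ggo}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\ag}{\mathfrak a}
\newcommand{\lgo}{\mathfrak l}
\newcommand{\mg}{\mathfrak m}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\mca}{\mathcal M}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Naturally reductive metrics with prescribed Ricci curvature]{Existence, uniqueness and maximality of naturally reductive metrics with prescribed Ricci curvature}
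\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a left-invariant metric $T$ on a compact simple Lie group, we determine exactly when a naturally reductive metric has Ricci curvature proportional to $T$. The solution is unique up to scaling, and no irreducibility assumption is needed. In an explicit range, we prove that it maximizes the constrained scalar curvature among all left-invariant metrics. Examples show that, in this larger class, both maximality and uniqueness can fail outside the range.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a symmetric $(0,2)$-tensor field on a compact manifold. The prescribed Ricci curvature problem asks for a metric $g$ and a constant $c$ with
\begin{equation}\label{PRC}
\Ric_g=cT.
\end{equation}
Its study goes back to DeTurck~\cite{DeT} and Hamilton~\cite{Ham}, who solved it for left-invariant metrics $T$ on $\SU(2)$. DeTurck and Koiso~\cite{DK} obtained uniqueness and non-existence theorems under curvature assumptions on~$T$. On a homogeneous space, Pulemotov~\cite{P} identified the solutions with the critical points of the scalar curvature $S$ under the constraint $\tr_gT=1$. An account of the subject is given in~\cite{BP}.

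Let $G$ be a compact simple Lie group. By work of D'Atri and Ziller~\cite{DZ}, the left-invariant naturally reductive metrics on $G$ fall into families $\mca_K$ indexed by subgroups $K<G$. Arroyo, Pulemotov and Ziller~\cite{APZ} studied~\eqref{PRC} for $g,T\in\mca_K$ with $G/K$ isotropy irreducible. Their main theorem is a sufficient condition for the constrained functional $S$ to attain its maximum. They also found a necessary condition for solvability. The two agree when $K$ is simple, and they proved uniqueness in that case. In general there is a gap, which they examined by computer for one pair $(G,K)$. Subsequently, Arroyo, Gould and Pulemotov~\cite{AGP} treated non-compact groups, and Lauret and Will~\cite{LW} proved that the Ricci map is locally invertible, up to scaling, at holonomy irreducible naturally reductive metrics with $S\ne0$. Pulemotov and Ziller~\cite{PZ1,PZ2} gave sufficient conditions for maxima and saddle points on more general homogeneous spaces.

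We first solve the naturally reductive problem completely. Theorem~\ref{main} shows that one explicit inequality is equivalent to the existence of the maximum, for every~$K$. In the setting of~\cite{APZ}, it is also equivalent to solvability, and the maximum is the only solution. Theorem~\ref{allK} removes the irreducibility assumption and the choice of~$K$. For an arbitrary left-invariant metric $T$, it decides whether~\eqref{PRC} has a naturally reductive solution and shows that there is at most one up to scaling.

One would like the solution to remain unique and maximal when all left-invariant metrics compete. Our second main result, Theorem~\ref{comparison}, is the sharp inequality
\[
S_g\le\tr_g\Ric_{g_0}
\]
for every left-invariant $g$ and every $g_0\in\mca_K$ whose eigenvalues along $K$ are at most $\frac43$ times its transverse eigenvalue. Such a $g_0$ is therefore a global maximum among all left-invariant metrics, and its Ricci tensor determines it among them up to scaling. For bi-invariant $g_0$ the inequality is elementary; compare Sun and Dai~\cite{SD}. In general, $g$ and $g_0$ cannot be diagonalized in a common basis orthonormal for the Killing form, and overcoming this is the main work of the paper.

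The unrestricted statement is false. On $\SO(N)$, $N\ge5$, we find a naturally reductive $T$ for which~\eqref{PRC} has a circle of left-invariant solutions besides the naturally reductive one. We also show that $\frac43$ cannot be replaced by a number greater than~$2$. We have not determined the best constant in $[\frac43,2]$.

\section{Preliminaries}

This section fixes the notation and collects the curvature formulas. Left-invariant tensor fields are identified with tensors on the Lie algebra.

\subsection{Naturally reductive metrics}

Let $G$ be a compact connected simple Lie group, and let $Q$ be minus the Killing form of its Lie algebra~$\ggo$. Consider a closed subgroup $K$ with $0<\dim K<\dim G$, Lie algebra $\kg$ and identity component~$K_0$. Write
\begin{equation}\label{dec}
\ggo=\ag\oplus\kg_1\oplus\cdots\oplus\kg_{r+s},
\end{equation}
where $\ag=\kg^\perp$, the spaces $\kg_1,\dots,\kg_r$ are the simple ideals of $\kg$, and the remaining $\kg_i$ are $Q$-orthogonal lines spanning its center. Set $n=\dim\ag$ and $d_i=\dim\kg_i$. The Killing form of $\kg_i$ is $-\kappa_iQ|_{\kg_i}$, with $0<\kappa_i<1$ for $i\le r$ and $\kappa_i=0$ for $i>r$. Sums over $i$ run from $1$ to $r+s$.

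The family $\mca_K$ consists of the metrics
\begin{equation}\label{metric}
g=\alpha Q|_\ag+\sum_i\alpha_iQ|_{\kg_i},\qquad\alpha,\alpha_i>0,
\end{equation}
where the splitting of the center may depend on~$g$. These metrics are naturally reductive, and every left-invariant naturally reductive metric on $G$ belongs to some~$\mca_K$; see~\cite[Theorems~1 and~3]{DZ}.

\subsection{The Ricci curvature}

Let $C_i=-\sum_e(\ad e)^2|_\ag$, where $e$ runs over a $Q$-orthonormal basis of~$\kg_i$. We extend $C_i$ by zero on~$\kg$. For $x\in[0,\infty)^{r+s}$, define
\begin{equation}\label{Rx}
4R_x=Q+\sum_i(1-\kappa_i)(x_i^2-1)Q|_{\kg_i}-2\sum_i(x_i-1)Q(C_i\,\cdot,\cdot).
\end{equation}
The following result of~\cite{DZ} is also recorded in~\cite[Proposition~2.2]{APZ}.

\begin{proposition}[D'Atri--Ziller]\label{Ric}
The metric~\eqref{metric} has Ricci curvature $R_x$ with $x_i=\alpha_i/\alpha$.
\end{proposition}

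Put $\omega(U,V,W)=Q([U,V],W)$. If $e,e'$ run over a $Q$-orthonormal basis of $\ag$, then
\begin{equation}\label{killing}
\sum_{e,e'}\omega(Z,e,e')\,\omega(U,e,e')=(1-\kappa_i)Q(Z,U),\qquad Z\in\kg_i,~U\in\ggo.
\end{equation}
Indeed, the same sum over a basis of $\ggo$ adapted to~\eqref{dec} is $Q(Z,U)$. Mixed pairs contribute nothing to it, and pairs in $\kg$ contribute $\kappa_iQ(Z,U)$. In particular, $\tr C_i=d_i(1-\kappa_i)$.

For an arbitrary left-invariant metric $g$, let $y$ be the positive operator with $g=Q(y^{-1}\cdot,\cdot)$. Denote by $y_1,y_2,y_3$ the operators on trilinear forms that apply $y$ to the first, second and third argument. They commute and are positive for the inner product $\la\cdot,\cdot\ra$ induced by~$Q$. The scalar curvature formula of~\cite{WZ} reads
\begin{equation}\label{scal}
S_g=\tfrac12\tr y-\tfrac14\la\omega,y_1y_2y_3^{-1}\omega\ra.
\end{equation}
Note also that $\la\omega,y_1\omega\ra=\tr y$.

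\section{The prescribed Ricci curvature problem}

We first work in a fixed family $\mca_K$. We then show that $T$ itself singles out the only family that needs to be considered.

\subsection{The necessary and sufficient condition}

Let $T$ be an $\Ad(K_0)$-invariant inner product on $\ggo$, for instance an element of~$\mca_K$. Choose~\eqref{dec} so that $T|_\kg=\sum_iT_iQ|_{\kg_i}$, and put
\[
T_\ag=\tfrac1n\tr_QT|_\ag,\qquad\mca_{K,T}=\{g\in\mca_K\mid\tr_gT=1\}.
\]
Let $m$ be an index maximizing $\kappa_i/T_i$, and let $c_0=\kappa_m/(4T_m)$. For $c\ge c_0$, define
\[
x_i(c)=\sqrt{\frac{4cT_i-\kappa_i}{1-\kappa_i}},\qquad
\Phi(c)=4ncT_\ag-n+2\sum_id_i(1-\kappa_i)(x_i(c)-1).
\]
The function $\Phi$ is continuous, strictly increasing and unbounded. The inequality $\Phi(c_0)<0$ reads
\begin{equation}\label{crit}
\frac{n\kappa_mT_\ag}{T_m}+2\sum_id_i\sqrt{(1-\kappa_i)\Big(\frac{\kappa_mT_i}{T_m}-\kappa_i\Big)}<n+2\sum_id_i(1-\kappa_i).
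\end{equation}
If it holds, let $c_*>c_0$ be the zero of $\Phi$, and let $g_*\in\mca_{K,T}$ be the metric with $\alpha_i/\alpha=x_i(c_*)$. Otherwise, set $c_*=c_0$. In both cases, $\Phi(c_*)\ge0$.

\begin{theorem}\label{main}
Let $T$ be an $\Ad(K_0)$-invariant inner product on $\ggo$.
\begin{itemize}
\item[(a)] The supremum of $S|_{\mca_{K,T}}$ is $c_*$. It is attained if and only if~\eqref{crit} holds, and then only at~$g_*$.
\item[(b)] Equation~\eqref{PRC} has a solution $g\in\mca_K$ if and only if~\eqref{crit} holds and $c_*T=R_{x(c_*)}$. In this case, $c=c_*$ and $g$ is a multiple of~$g_*$.
\item[(c)] Suppose $\Ad(K)|_\ag$ is irreducible and $T\in\mca_K$ is $\Ad(K)$-invariant. Then~\eqref{PRC} has a solution in $\mca_K$ if and only if~\eqref{crit} holds.
\end{itemize}
\end{theorem}

The invariance of $T$ in (c) is automatic for connected~$K$. The proof rests on an identity. Let $\Gamma$ and $X(c)$ be the operators on $\kg$ that act on $\kg_i$ by $1-\kappa_i$ and $x_i(c)$, respectively. For $g\in\mca_K$, write $g|_\ag=\alpha Q|_\ag$ and $g|_\kg=Q(H\cdot,\cdot)$. The operator $\Gamma$ commutes with $H$ and $X(c)$, although these two need not commute on the center.

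\begin{lemma}\label{square}
If $g\in\mca_K$, $c\ge c_0$ and $X=X(c)$, then
\[
c\tr_gT-S_g=\frac{\Phi(c)}{4\alpha}+\frac14\tr\Big(\Gamma\Big(X-\frac H\alpha\Big)H^{-1}\Big(X-\frac H\alpha\Big)\Big).
\]
\end{lemma}

\begin{proof}
Proposition~\ref{Ric} and the equality $\tr C_i=d_i(1-\kappa_i)$ give
\[
4S_g=\tr\big((1-\Gamma)H^{-1}\big)-\frac{\tr(\Gamma H)}{\alpha^2}+\frac{n+2\tr\Gamma}\alpha.
\]
By the definitions of $X$ and $\Phi$,
\[
4c\tr_gT=\tr\big((1-\Gamma+\Gamma X^2)H^{-1}\big)+\frac{\Phi(c)+n+2\tr\Gamma-2\tr(\Gamma X)}\alpha.
\]
Subtracting proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{square} with $c=c_*$. Both terms on the right are nonnegative, so $S_g\le c_*$ on $\mca_{K,T}$. Equality holds exactly when $\Phi(c_*)=0$ and $H=\alpha X(c_*)$. Since $H$ is invertible and $x_m(c_0)=0$, this means that~\eqref{crit} holds and $g=g_*$. If~\eqref{crit} fails, let $g_t$ equal $Q$ on $\kg_m$ and $tQ$ on its orthogonal complement. Then $S_{g_t}/\tr_{g_t}T\to\kappa_m/(4T_m)=c_*$ as $t\to\infty$. This proves~(a).

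Suppose $g\in\mca_K$ solves~\eqref{PRC}. By Proposition~\ref{Ric}, the operator representing $4cT$ on $\kg$ is $1-\Gamma+\Gamma H^2/\alpha^2$. Hence $c>c_0$, and $H=\alpha X(c)$ by uniqueness of positive square roots. The trace of~\eqref{PRC} over $\ag$ gives $\Phi(c)=0$. Thus~\eqref{crit} holds, $c=c_*$, the metric $g$ is a multiple of $g_*$, and $c_*T=R_{x(c_*)}$. The converse in (b) is immediate from Proposition~\ref{Ric}.

In the setting of (c), the operator $X=X(c_*)$ commutes with $\Ad(K)$. So does
\[
\sum_i(x_i(c_*)-1)C_i|_\ag=-\sum_e\ad((X-1)e)\ad e\,|_\ag,
\]
where $e$ runs over an orthonormal basis of~$\kg$. This symmetric operator is therefore scalar. Taking its trace, we obtain
\begin{equation}\label{defect}
c_*T-R_{x(c_*)}=\frac{\Phi(c_*)}{4n}\,Q|_\ag.
\end{equation}
Now (c) follows from~(b).
\end{proof}

\begin{remark}
With $x_i=x_i(c_0)$, the sufficient condition of~\cite[Theorem~3.3]{APZ} and the necessary condition of~\cite[Theorem~3.6]{APZ} can be rewritten, respectively, as
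\[
\Phi(c_0)<-\sum_{i\ne m}d_i(1-\kappa_i)(x_i-1)^2,\qquad\Phi(c_0)<2\sum_{i\ne m}d_i(1-\kappa_i)x_i.
\]
Thus Theorem~\ref{main} contains both. Solving for the ratios $\alpha_i/\alpha$ is the method of~\cite[Theorem~4.1]{AGP} for non-compact groups and fixed~$c$. Monotonicity in $c$ is used in~\cite[Proposition~4.1]{APZ} for simple~$K$.
\end{remark}

\subsection{The choice of the subgroup}

Given a left-invariant metric $T$, let $L$ be the identity component of the group $\{u\in G\mid\Ad(u)^*T=T\}$.

\begin{theorem}\label{allK}
For every left-invariant metric $T$ on $G$, equation~\eqref{PRC} has at most one left-invariant naturally reductive solution up to scaling. If $L=G$, the solution is~$Q$. If $L$ is trivial, there is none. Otherwise, a solution exists if and only if the conditions of Theorem~\ref{main}(b) hold with $K=L$.
\end{theorem}

The point is that the Ricci tensor of a naturally reductive metric has no more infinitesimal symmetries than the metric.

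\begin{lemma}\label{symmetry}
Let $g$ be given by~\eqref{metric}, and let $\lgo\supset\kg$ be the algebra of all $U\in\ggo$ such that $\ad U$ is skew-symmetric for $\Ric_g$. If $\alpha_i\ne\alpha$, then $[\kg_i,\lgo\cap\ag]=0$.
\end{lemma}

\begin{proof}
Put $x_i=\alpha_i/\alpha$ and write $4\Ric_g-Q=Q(E\,\cdot,\cdot)$. Then $\ad U$ commutes with $E$ for $U\in\lgo$. Let $\mg$ be an irreducible $K_0$-submodule of $\lgo\cap\ag$. Each $C_i$ preserves $\mg$ and acts on it by a scalar $\gamma_i\ge0$, which vanishes exactly when $[\kg_i,\mg]=0$. By~\eqref{Rx}, $E$ acts on $\mg$ by
\[
\rho=-2\sum_i\gamma_i(x_i-1).
\]
If $\gamma_i>0$, some $U\in\mg$ maps $\kg_i$ non-trivially into $\mg$ via $\ad U$. The eigenvalues of $E$ on $\kg_i$ and $\mg$ then agree, that is, $\rho=(1-\kappa_i)(x_i^2-1)$. Consequently,
\[
\rho^2=-2\sum_i\gamma_i(1-\kappa_i)(x_i-1)^2(x_i+1).
\]
Every term of this sum must vanish, so $\gamma_i=0$ whenever $x_i\ne1$.
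\end{proof}

\begin{proof}[Proof of Theorem~\ref{allK}]
Let $g$ be a naturally reductive solution, written as in~\eqref{metric} for some~$K$. As $\Ric_g$ is positive on $\kg$, we have $c>0$. Hence $\lgo=\kg\oplus(\lgo\cap\ag)$ is the Lie algebra of $L$, and $L$ is non-trivial. By Lemma~\ref{symmetry}, each $\kg_i$ with $\alpha_i\ne\alpha$ is either a simple ideal of $\lgo$ or a line in its center. On the orthogonal complement of these spaces, $g$ equals $\alpha Q$. If $L=G$, there are no such spaces, and $g=\alpha Q$. Otherwise $g\in\mca_L$, and Theorem~\ref{main}(b) applies.
\end{proof}

\section{The case where $g$ is an arbitrary left-invariant metric}

We now compare naturally reductive metrics with all left-invariant ones. The subgroup $K$ is arbitrary.

\subsection{The comparison theorem}

\begin{theorem}\label{comparison}
Assume $0\le x_i\le\frac43$ for all $i$. Every left-invariant metric $g$ on $G$ satisfies
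\begin{equation}\label{ineq}
S_g\le\tr_gR_x.
\end{equation}
Equality holds if and only if all the $x_i$ are positive and $g$ is a multiple of $Q|_\ag+\sum_ix_iQ|_{\kg_i}$.
\end{theorem}

The proof uses an inequality between quadratic forms in four variables. In the next lemma and its proof, $\sum$ denotes the sum over the three cyclic permutations of the indices $1,2,3$. A quantity with index $2$ or $3$ is obtained from the one with index $1$ by such a permutation.

\begin{lemma}\label{algebra}
Given $a_1,a_2,a_3>0$ and real numbers $w,\psi_1,\psi_2,\psi_3$, put
\begin{gather*}
\delta=\sum\Big(\frac{a_2a_3}{a_1}-a_1\Big),\qquad\sigma_1=\frac{(a_2-a_3)^2}{2(a_2+a_3)},\\
Y_1=(a_2-a_3)(w+\psi_1)+a_2\psi_2-a_3\psi_3,
\end{gather*}
and
\begin{align*}
M=\delta w^2&+\sum\Big((2a_1-a_2-a_3)w\psi_1+a_1\psi_1^2-\frac{a_1+a_2}2\psi_1\psi_2\Big)\\
&+\sum\sigma_1\psi_1(2w+2\psi_1+\psi_2+\psi_3).
\end{align*}
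Then
\[
M\ge\frac14\sum\frac{Y_1^2}{a_2+a_3}.
\]
If equality holds, then $Y_1=0$ and $(a_2-a_3)\psi_1=0$.
\end{lemma}

\begin{proof}
By homogeneity, assume $\sum a_1=1$. Define
\[
Z_1=(a_2-a_3)w+2a_2a_3\Big(\frac{\psi_2}{a_3+a_1}-\frac{\psi_3}{a_1+a_2}\Big),\qquad A_1=\frac{a_2-a_3}{a_2+a_3}\,\psi_1,
\]
and $F(\zeta)=\sum a_1\zeta_1^2/(2a_2a_3)$ for $\zeta\in\mathbb R^3$. Then
\begin{equation}\label{MFN}
M=F(Z)+N(A),\qquad N(A)=\sum A_1^2-\sum a_3A_1A_2.
\end{equation}
Indeed, on both sides the coefficients of $w^2$, $w\psi_1$, $\psi_1^2$ and $\psi_1\psi_2$ are
\[
\delta,\qquad2a_1-\frac{4a_2a_3}{a_2+a_3},\qquad a_1+2\sigma_1,\qquad a_3-\frac{2a_2a_3}{a_2+a_3}-\frac{2a_1a_3}{a_1+a_3}.
\]
The form $N(A)=\sum\big(a_1A_1^2+a_3(A_1^2-A_1A_2+A_2^2)\big)$ is positive-definite.

On the plane $\Lambda=\{\zeta\in\mathbb R^3\mid\sum a_1\zeta_1=0\}$, consider
\[
\ell=\sum\zeta_1,\qquad I=\sum\zeta_1^2,\qquad V=\sum a_1\zeta_1^2,\qquad J=I-\tfrac12\ell^2-2V.
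\]
We claim that, at every non-zero $\zeta\in\Lambda$,
\begin{equation}\label{three}
J\ge0,\qquad F\ge\tfrac12(I-\ell^2)+V,\qquad\sum\frac{\zeta_1^2}{a_2+a_3}<I+2V.
\end{equation}
For $t\in\mathbb R^3$, put $P(t)=\sum t_1^2-2\sum t_1t_2$. In terms of the largest, middle and smallest coordinates of $t$,
\[
P(t)=(t_{\max}+t_{\min}-t_{\mathrm{mid}})^2-4t_{\max}t_{\min}\ge-4t_{\max}t_{\min}.
\]
Expanding $\sum a_1(\zeta_{\max}-\zeta_1)(\zeta_1-\zeta_{\min})\ge0$ gives $V\le-\zeta_{\max}\zeta_{\min}$. Hence $2J=P(\zeta)-4V\ge0$.

Next, put $D_1=\zeta_1/(a_2a_3)$, so that $\sum D_1=0$. We have
\begin{gather*}
F=-a_1a_2a_3\sum D_1D_2,\qquad\tfrac12(I-\ell^2)=-a_1a_2a_3\sum a_3D_1D_2,\\
V=a_1a_2a_3\sum a_2a_3D_1^2.
\end{gather*}
It follows that
\[
\frac{F-\frac12(I-\ell^2)-V}{a_1a_2a_3}=\sum(a_1-a_2a_3)D_1^2=P(a_1D_1,a_2D_2,a_3D_3).
\]
This is nonnegative because the $D_j$ are neither all positive nor all negative.

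Finally, on $\Lambda$ we have
\[
V=\sum a_2a_3(\zeta_2-\zeta_3)^2,\qquad(a_2+a_3)V=a_1\zeta_1^2+a_2a_3(\zeta_2-\zeta_3)^2.
\]
Therefore,
\[
\sum\frac{\zeta_1^2}{a_2+a_3}=I+3V-\sum\frac{a_2a_3(\zeta_2-\zeta_3)^2}{a_2+a_3}<I+2V,
\]
and~\eqref{three} is proved.

Let $\bar A=\sum a_1A_1$ and $A'=A-(\bar A,\bar A,\bar A)$. The definitions give
\[
Z,A'\in\Lambda,\qquad\ell(Z)=2\bar A,\qquad Y=Z+A'.
\]
On $\Lambda$, the sum $\sum a_3\zeta_1\zeta_2$ equals $\frac12(\ell^2-I)+V$. Substituting $A_j=A_j'+\bar A$ into $N$, we thus find
\[
N(A)=\tfrac32J(A')+2V(A')+\tfrac14\ell(A')^2+\tfrac12\ell(Z)\ell(A')+\tfrac12\ell(Z)^2.
\]
By~\eqref{three}, $F(Z)\ge\frac12J(Z)+2V(Z)-\frac14\ell(Z)^2$. Since $J$ and $V$ are nonnegative quadratic forms on $\Lambda$,
\begin{align*}
M&\ge\tfrac12J(Z)+\tfrac32J(A')+2V(Z)+2V(A')+\tfrac14\ell(Y)^2\\
&\ge\tfrac14J(Y)+V(Y)+\tfrac18\ell(Y)^2=\tfrac14\big(I(Y)+2V(Y)\big).
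\end{align*}
The last inequality in~\eqref{three} gives the desired estimate, strictly if $Y\ne0$. In the case of equality, $Y=0$ and $M=0$, so $A=0$ by~\eqref{MFN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
Let $u_i$ and $v_i$ be the components of $\omega$ on $\kg_i\times\ag\times\ag$ and $\kg_i\times\kg_i\times\kg_i$, extended by zero. Put
\[
p_i=x_i-1,\qquad\tau_i=\frac1{2-x_i},\qquad\eta_i=u_i+\tau_iv_i,\qquad\psi=\sum_ip_i\eta_i.
\]
Define $\psi'(U,V,W)=\psi(V,W,U)$ and $\psi''(U,V,W)=\psi(W,U,V)$. Let
\begin{gather*}
\sigma=\tfrac12(y_2-y_3)^2(y_2+y_3)^{-1},\qquad\Theta=2\omega+2\psi+\psi'+\psi'',\\
Y=(y_2-y_3)(\omega+\psi)+y_2\psi'-y_3\psi''.
\end{gather*}

Choose a $Q$-orthonormal eigenbasis of $y$. For each ordered triple of basis vectors, apply Lemma~\ref{algebra} to their eigenvalues and to the values of $\omega,\psi,\psi',\psi''$ on the triple. A cyclic permutation of the triple permutes these data cyclically. Summing over all triples, dividing by $3$ and using~\eqref{scal}, we obtain
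\begin{equation}\label{summed}
\tr y-4S_g+\Sigma+\la\psi,\sigma\Theta\ra\ge\tfrac14\la Y,(y_2+y_3)^{-1}Y\ra,
\end{equation}
where
\[
\Sigma=\la\psi,(2y_1-y_2-y_3)\omega\ra+\la\psi,y_1\psi\ra-\tfrac12\la\psi,(y_1+y_2)\psi'\ra.
\]

We first compute $\Sigma$. Write $\psi=\varphi+\chi$ with $\varphi=\sum_ip_iu_i$ and $\chi=\sum_ip_i\tau_iv_i$. Then $\psi'=\varphi'+\chi$, and $\varphi$, $\varphi'$, $\chi$ are supported on $\kg\times\ag\times\ag$, $\ag\times\kg\times\ag$, $\kg\times\kg\times\kg$, respectively. Any two of these supports differ in at least two arguments, whereas $y_j$ acts on only one. Also, $\chi$ and $\omega$ are alternating. Hence
\begin{gather*}
\la\chi,(2y_1-y_2-y_3)\omega\ra=0,\qquad\la\psi,y_1\psi\ra=\la\varphi,y_1\varphi\ra+\la\chi,y_1\chi\ra,\\
\la\psi,y_1\psi'\ra=\la\psi,y_2\psi'\ra=\la\chi,y_1\chi\ra.
\end{gather*}
Let $\pi_i$, $\pi_\kg$ and $\pi_\ag$ be the $Q$-orthogonal projections onto $\kg_i$, $\kg$ and~$\ag$. By~\eqref{killing} and the definition of $C_i$,
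\begin{gather*}
\la u_i,y_1\omega\ra=\la u_i,y_1u_i\ra=(1-\kappa_i)\tr(y\pi_i),\qquad\la u_i,y_1u_j\ra=0\quad(i\ne j),\\
\la u_i,y_2\omega\ra=\la u_i,y_3\omega\ra=\tr(yC_i).
\end{gather*}
Since $p_i^2+2p_i=x_i^2-1$, comparison with~\eqref{Rx} yields
\[
\Sigma=\sum_i\big((x_i^2-1)(1-\kappa_i)\tr(y\pi_i)-2p_i\tr(yC_i)\big)=4\tr_gR_x-\tr y.
\]

To handle the remaining terms, let $\Pi_i$ apply $\pi_i$ to the first argument of a trilinear form. These mutually orthogonal projections commute with $y_2$ and $y_3$, and
\[
\Pi_i\omega=u_i+v_i,\qquad\Pi_i\psi=p_i\eta_i,\qquad\Pi_i\psi'=\Pi_i\psi''=p_i\tau_iv_i.
\]
Our choice of $\tau_i$ ensures that $1+2p_i\tau_i=x_i\tau_i$. Therefore,
\begin{equation}\label{projections}
\Pi_i\Theta=2x_i\eta_i,\qquad\Pi_iY=x_i(y_2-y_3)\eta_i.
\end{equation}
It follows that
\[
\la\psi,\sigma\Theta\ra=2\sum_ip_ix_i\la\eta_i,\sigma\eta_i\ra,\qquad\la Y,(y_2+y_3)^{-1}Y\ra\ge2\sum_ix_i^2\la\eta_i,\sigma\eta_i\ra.
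\]
Substituting into~\eqref{summed}, we arrive at
\[
4(\tr_gR_x-S_g)\ge\tfrac12\sum_ix_i(4-3x_i)\la\eta_i,\sigma\eta_i\ra\ge0.
\]
This proves~\eqref{ineq}.

Suppose equality holds in~\eqref{ineq}. Then it holds in~\eqref{summed}, and Lemma~\ref{algebra} gives $Y=0$ and $(y_2-y_3)\psi=0$. Applying $\Pi_i$ and using $x_i-p_i=1$, we get $(y_2-y_3)\eta_i=0$. In other words, $y$ commutes with
\[
D_Z=\ad Z\circ(\pi_\ag+\tau_i\pi_\kg),\qquad Z\in\kg_i.
\]
Let $z=\pi_\ag+\sum_ix_i\pi_i$. We claim that $y$ commutes with $\ad Z\circ z$. If $x_i=1$ or $\kg_i$ is abelian, this operator is $D_Z$. Otherwise, $\tau_i^2\ne\tau_i$ and $\kg_i=[\kg_i,\kg_i]$. The identity
\[
[D_Z,D_{Z'}]-D_{[Z,Z']}=(\tau_i^2-\tau_i)\ad[Z,Z']\circ\pi_\kg
\]
then shows that $y$ commutes with $\ad Z\circ\pi_\kg$ for all $Z\in\kg_i$. It therefore commutes with $\ad Z\circ\pi_\ag$ as well, and the claim follows.

Put $B=zy$. As $z$ commutes with $\ad\kg$, the claim implies
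\begin{equation}\label{Bsym}
\omega(U,BV,W)=\omega(U,V,BW),\qquad V,W\in\ggo,
\end{equation}
for $U\in\kg$. For $U\in\ag$, we have $\psi(U,\cdot,\cdot)=0$ and
\[
\psi'(U,V,W)=\omega(U,(z-1)V,W),\qquad\psi''(U,V,W)=\omega(U,V,(z-1)W),
\]
so~\eqref{Bsym} is the equation $Y(U,V,W)=0$. Thus $[BV,W]=[V,BW]$ for all $V,W\in\ggo$.

The operator $B$ is conjugate to $y^{1/2}zy^{1/2}$, hence diagonalizable over $\mathbb R$, and its distinct eigenspaces commute. Since $\ggo$ has no center, each eigenspace is the centralizer of the sum of the others. It is consequently a subalgebra, and then an ideal. By simplicity, $B$ is scalar, and it is non-zero because $\ag\ne0$. So $z$ is invertible and $y^{-1}$ is a multiple of~$z$. The converse follows from Proposition~\ref{Ric}.
\end{proof}

\subsection{Global maxima and uniqueness}

\begin{corollary}\label{determined}
Let $g_0$ have the form~\eqref{metric} with $\alpha_i\le\frac43\alpha$ for all~$i$. If $g$ is left-invariant and $\Ric_g\ge\Ric_{g_0}$, then $g$ is a multiple of~$g_0$.
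\end{corollary}

\begin{proof}
Taking the trace gives $S_g\ge\tr_g\Ric_{g_0}$, so equality holds in~\eqref{ineq}.
\end{proof}

\begin{corollary}\label{global}
In the setting of Theorem~\ref{main}(c), assume $x_i(c_*)\le\frac43$ for all~$i$. Then the supremum of $S$ over all left-invariant metrics with $\tr_gT=1$ is~$c_*$. It is attained if and only if~\eqref{crit} holds, and then only at~$g_*$.
\end{corollary}

\begin{proof}
By~\eqref{ineq} and~\eqref{defect}, $S_g\le\tr_gR_{x(c_*)}\le c_*$. Equality requires all $x_i(c_*)$ to be positive, which means that~\eqref{crit} holds, and it forces $g=g_*$. Theorem~\ref{main}(a) completes the proof.
\end{proof}

\begin{remark}
If $K$ is simple, we can evaluate $\Phi$ at the point where $x_1(c)=\frac43$. The assumption of Corollary~\ref{global} then becomes
\[
\frac{T_1}{T_\ag}\le\frac{n(16-7\kappa_1)}{9n-6d_1(1-\kappa_1)}.
\]
The right-hand side exceeds~$1$, and this range contains every $T$ violating~\eqref{crit}.
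\end{remark}

\section{Examples}

We begin with the pair studied by computer in~\cite[Section~5]{APZ}.

\begin{example}
Let $G=\SO(6)$ and $K=\SO(3)\times\SO(3)$, so that $n=9$, $d_1=d_2=3$ and $\kappa_1=\kappa_2=\frac14$. Take $T\in\mca_K$ with $T_\ag=1$ and $T_1\le T_2$. Condition~\eqref{crit} is
\[
\frac9{4T_1}+\frac{3\sqrt3}2\sqrt{\frac{T_2}{T_1}-1}<18.
\]
Equivalently,
\[
T_1>\frac18\qquad\text{and}\qquad T_2<\frac{196T_1^2-48T_1+3}{4T_1},
\]
in agreement with the computer calculation. The four tensors considered in~\cite{APZ} have $\frac1{10}\le T_i\le\frac16$. For them, $c_0<1$ and $\Phi(1)>0$, whence $c_*<1$ and $x_i(c_*)<1$. By Corollary~\ref{global}, the two maxima found there on a two-dimensional space remain global maxima on the $119$-dimensional space of left-invariant metrics with $\tr_gT=1$.
\end{example}

The remaining examples show that the results of Section~4 need some restriction on~$x$. Ricci tensors with more symmetry than the metric occur in~\cite{LW}, and circles of critical points on a Stiefel manifold occur in~\cite{PZ1}.

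Let $G=\SO(q+2)$ and $K=\SO(2)\times\SO(q)$ with $q\ge3$. Then $\Ad(K)|_\ag$ is irreducible and $n=2q$. On $\sog(q)$, we have $\kappa_i=(q-2)/q$, and the numbers $d_i(1-\kappa_i)$ add up to $q-1$. Let $(e_{jk})$ be the standard basis of $\sog(q+2)$, normalized with respect to~$Q$. Consider the diagonal metric $g$ with eigenvalues $b_0,b_1,b_2,b_3$ on $e_{12}$, $e_{1j}$, $e_{2j}$, $e_{jk}$, respectively, where $j,k\ge3$.

Conjugations by diagonal orthogonal matrices preserve $g$, so $\Ric_g$ is diagonal too. Recall that the differential of $S$ with respect to $y$ is $\Ric_g$; see~\cite{P}. The non-zero squared structure constants equal $1/(2q)$. Differentiating~\eqref{scal}, we find that the eigenvalues of $4q\Ric_g$ are
\begin{align*}
\rho_0&=q\,\frac{b_0^2-(b_1-b_2)^2}{b_1b_2},&
\rho_1&=\frac{b_1^2-(b_0-b_2)^2}{b_0b_2}+(q-1)\Big(2-\frac{b_3}{b_1}\Big),\\
\rho_3&=q-2+\frac{b_3^2}{b_1^2}+\frac{b_3^2}{b_2^2},&
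\rho_2&=\frac{b_2^2-(b_0-b_1)^2}{b_0b_1}+(q-1)\Big(2-\frac{b_3}{b_2}\Big).
\end{align*}
In particular,
\begin{equation}\label{difference}
\rho_1-\rho_2=\frac{b_1-b_2}{b_0b_1b_2}\big((b_1+b_2)^2-b_0^2+(q-1)b_0b_3\big).
\end{equation}

\begin{example}\label{nonunique}
Take $(b_0,b_1,b_2,b_3)=\big(4,2,1,\frac7{4(q-1)}\big)$. Then
\[
\rho_0=\frac{15q}2,\qquad\rho_1=\rho_2=2q-\frac{33}8,\qquad\rho_3=q-2+\frac{245}{64(q-1)^2}.
\]
Thus $T=\Ric_g$ is a metric in $\mca_K$. For this $T$, we have $c_0<1$ and
\[
\tfrac12\Phi(1)=\sqrt{\tfrac{15}2}+\sqrt{\tfrac{245}{128}}-\tfrac{33}8<2.74+1.384-4.125<0.
\]
By Theorem~\ref{main}, equation~\eqref{PRC} has a naturally reductive solution with $c=c_*>1$. On the other hand, $b_1\ne b_2$, so the $\Ad(\SO(2))$-orbit of $g$ is a circle of solutions with $c=1$. By Theorem~\ref{allK}, none of them is naturally reductive.
\end{example}

\begin{example}\label{saddle}
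Let $2<b_0\le4$ and $b_1=b_2=1$. Choose $b_3>0$ so small that $(q-1)b_0b_3<b_0^2-4$ and $\rho_1=2q-b_0-(q-1)b_3>0$. The resulting metric $g_0$ lies in $\mca_K$, and so does $T=\Ric_{g_0}$. Define $g_t$ by changing $b_1$ to $(1+t)^{-1}$ and $b_2$ to $(1-t)^{-1}$. Then $\tr_{g_t}T=S_{g_0}$ for all~$t$, whereas~\eqref{difference} gives
\[
\frac d{dt}S_{g_t}=\frac{\rho_1-\rho_2}4>0
\]
for small $t>0$. So $g_0$ is not even a local maximum of the constrained functional among left-invariant metrics. Since $b_0$ can be arbitrarily close to $2$, inequality~\eqref{ineq} becomes false if $\frac43$ is replaced by any number greater than~$2$.
\end{example}

Two questions remain open. The first is whether~\eqref{ineq} holds for all $x_i\le2$. The second is whether, in the setting of Theorem~\ref{main}(c), equation~\eqref{PRC} can have a left-invariant solution when~\eqref{crit} fails. In the range of Corollary~\ref{global}, such a solution would have $c<c_0$.

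\end{document}
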